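\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csph}{\widehat{\C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\mG}{\mathrm{m}_G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
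\DeclareMathOperator{\Capa}{cap}

\title[Paper folding with arbitrary singular sets]{Paper folding,
arbitrary singular sets, and sharp criteria for Riemann surface
structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A paper surface is a closed surface made from Euclidean polygons by
gluing infinitely many pairs of boundary segments. De Carvalho and
Hall showed that its conformal structure extends uniquely across an
isolated singular point at which a certain integral diverges. The same
pointwise condition is proved here to suffice for an arbitrary
singular set. It is also shown to be sharp: if the glued boundary is
an infinite star for which the integral converges, then that star
occurs both in a surface on which the structure extends and in one on
which it does not. Necessary and sufficient conditions are given in
terms of functions on the boundary of the polygons, and are used to
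decide examples which had been left open. Finally, every domain in the
Riemann sphere is shown to be the non-singular part of a paper sphere.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with closed surfaces assembled from
Euclidean polygons by gluing infinitely many pairs of boundary
segments, and with deciding when the Euclidean structure turns such a
surface into a Riemann surface. These {\em paper surfaces} were
introduced by de Carvalho and Hall~\cite{dCH1} in order to take limits
of pseudo-Anosov maps.

\medskip
Let $P$ be a finite union of disjoint polygons and $S$ be a paper
surface made from it. The image $G$ of $\partial P$ in $S$ is the {\em
scar}. There is a natural complex structure on $S$ away from a compact
set of {\em singular points} in the scar. For $q\in G$, write $m(q;r)$
for the length of the part of $\partial P$ which projects into the
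ball of radius~$r$ about $q$ in $G$, and $n(q;r)$ for the number of
points of $G$ at distance $r$ from~$q$. The main theorem
of~\cite{dCH1} states that the complex structure extends uniquely
across an {\em isolated} singular point~$q$ if $\int_0\rmd
r/(m(q;r)+r\,n(q;r))$ diverges. In the sequel~\cite{dCH2} general
singular sets are allowed, but the ball about~$q$ has to be replaced
with a component of the $r$-neighborhood of the singular set, which
may be far larger. Both papers leave open examples in which the
integral converges, and it is remarked in~\cite{dCH2} that no example
was known on which the structure fails to extend. More recently
Vasconcelos~\cite{Va} has applied the Bonk--Kleiner theorem to a class
of paper spheres. That approach needs balls of radius $r$ to have area
comparable to $r^2$, which excludes even the tight horseshoe
of~\cite{dCH1}. The results proved here are as follows.

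\bigskip
\noindent\textbf{Conformal Structure Theorem (Theorem~\ref{thm:main})}
\,\, \emph{Whatever the singular set, the complex structure extends
uniquely across it provided that $\int_0\rmd r/m(q;r)=\infty$ at each
singular point~$q$.}

\bigskip
This contains the extension theorems of both~\cite{dCH1}
and~\cite{dCH2}, and is strictly stronger. The proof shows that the
singular set is {\em negligible}: its image has area zero in every
local conformal embedding of the non-singular part of~$S$.

\bigskip
\noindent\textbf{Capacity Theorem (Theorem~\ref{thm:capacity})} \,\,
\emph{The structure extends across a countable singular set if and
only if each of its points has zero capacity, for a capacity defined
by the gluing of $\partial P$. An arbitrary singular set is negligible
if and only if the Lipschitz functions which respect the gluing are
dense among the $H^{1/2}$ functions which do so.}

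\bigskip
\noindent\textbf{Sharpness Theorem (Theorem~\ref{thm:sharp})} \,\,
\emph{Suppose that one side of a square is covered by folds of
prescribed lengths. The structure extends for every arrangement of the
folds if and only if the integral diverges, but it always extends for
some arrangement. It does not extend in the polynomial and middle
thirds examples left undecided in~\cite{dCH1}.}

\bigskip
All arrangements have isometric scars. So for these scars the integral
condition cannot be weakened, and when it fails the metric on the scar
does not determine the answer.

\bigskip
\noindent\textbf{Realization Theorem (Theorem~\ref{thm:realize})} \,\,
\emph{Every domain in the Riemann sphere is conformally equivalent to
the non-singular part of a paper sphere.}

\bigskip
One question is not settled here. When the singular set is
uncountable, the exact criterion is for negligibility, which is
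stronger than the existence of a unique extension. The Realization
Theorem shows that a criterion for the latter would characterize the
conformally removable Cantor sets, a class which is not well
understood (see~\cite{Nt}). It also yields a paper sphere with
infinitely many extensions on which every singular point has zero
capacity. Thus the passage from single points to the whole singular
set in the first theorem is not a formality.

\medskip
Section~\ref{sec:background} collects the results which are quoted.
The four theorems are proved in Sections~\ref{sec:conformal},
\ref{sec:capacity}, \ref{sec:star} and~\ref{sec:realize} respectively.

\section{Background}
\label{sec:background}

Throughout, $C$ and $c$ denote positive constants which may change
from line to line, and $a\asymp b$ means that $c\le a/b\le C$.

\subsection{Paper surfaces}

The following definitions are those of~\cite{dCH1}.

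\begin{defns}[Paper-folding scheme, scar, singular point]
A {\em paper-folding scheme} $(P,\cP)$ consists of a finite disjoint
union $P$ of plane polygons, with its intrinsic metric, and a
countable collection $\cP$ of {\em pairings}. Each pairing identifies
two segments of $\partial P$ by an orientation-reversing isometry. The
segments are required to have disjoint interiors and to cover almost
all of $\partial P$. A {\em fold} is a pairing of two adjacent
segments. The scheme is {\em plain} if $P$ is a single polygon and no
two pairs of identified points are linked on $\partial P$.

Let $\pi\colon P\to S$ be the projection onto the metric quotient. The
{\em scar} $G=\pi(\partial P)$ carries its intrinsic metric $d_G$ and
the push-forward $\mG$ of length on $\partial P$. Set
$m(q;r)=\mG(B_G(q;r))$.

A point of $G$ is a {\em vertex} if it does not have exactly two
preimages, or if it is the image of a corner of $P$. The set of
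vertices is denoted $\cV$. The set $\cV^s$ of {\em singular points}
consists of the vertices with infinitely many preimages and the
accumulation points of~$\cV$.
\end{defns}

It will always be assumed that $S$ is a connected closed surface. The
facts below are taken from Sections~3 and~4 of~\cite{dCH1}.

\begin{thm}[de Carvalho and Hall]\label{thm:dCH}\mbox{}
\begin{enumerate}[a)]
\item $S$ has the quotient topology, and $\pi^{-1}(\bV)$ has length
zero.
\item $S$ is flat away from $\bV$, and is a Euclidean cone near each
non-singular vertex.
\item $(G,d_G)$ is a compact geodesic space, $\pi\colon\partial P\to
G$ does not increase distances, and sufficiently small closed balls in
$G$ are dendrites. In particular, any two points of such a ball are
joined by a unique arc in it.
\item The quotient of a plain scheme is a sphere.
\end{enumerate}
\end{thm}

By~a) the compact set $\cV^s$ is totally disconnected, and by~b)
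$X:=S\setminus\cV^s$ is a Riemann surface. The complex structure {\em
extends} to an open set $U\subset S$ if there is a complex structure
on $U$ which agrees with the given one on $U\cap X$.

Gradients, derivatives and integrals on $S$ are taken in the flat
metric. A function $\phi$ on $S$ is {\em Lipschitz} if $\phi\circ\pi$
is. By the definition of the quotient metric, every Lipschitz function
on $P$ which takes equal values at paired points descends to $S$.

Fix a bi-Lipschitz homeomorphism from $\partial P\times[0,\bar h]$
onto a neighborhood of $\partial P$ in $P$ which is the identity on
$\partial P\times\{0\}$: the trapezoidal collar of
\cite[Section~5.3]{dCH1} will do. The coordinates in this collar are
written $(x,h)$.

\subsection{Background function theory}

A compact set $K\subset\C$ with connected complement has {\em absolute
area zero} if every conformal embedding $\csph\setminus K\to\csph$
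omits a set of zero area. For the next theorem see~\cite{AB}
and~\cite[IV.2B and IV.4B]{AS}.

\begin{thm}\label{thm:AD}
If $K$ has absolute area zero then it is totally disconnected, and for
every open $\Omega\supset K$, each holomorphic function on
$\Omega\setminus K$ with finite Dirichlet integral extends
holomorphically to $\Omega$.
\end{thm}

For a function $u$ on $\partial P$, write
\[
\cE(u)=\iint_{\partial P\times\partial P}
\frac{|u(x)-u(y)|^2}{d_{\partial P}(x,y)^2}\rmd x\rmd y,
\qquad \|u\|^2=\int_{\partial P}u^2+\cE(u).
\]
The real functions with $\|u\|<\infty$ form the Hilbert space
$H^{1/2}(\partial P)$.

\begin{thm}[Trace theorem, see {\cite[Section~1.5]{Gr}}]
\label{thm:trace}
Restriction to the boundary defines a bounded surjection
$W^{1,2}(\Int P)\to H^{1/2}(\partial P)$, whose kernel is the closure
of $C_c^\infty(\Int P)$.
\end{thm}

The last result is the case of a single curve in Strebel's heights
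theorem, which is valid on arbitrary Riemann surfaces
(\cite[\S21]{St2}; see also~\cite{St1}).

\begin{thm}[Strebel]\label{thm:Strebel}
Let $R\subset\csph$ be a domain, and $\gamma\subset R$ be a Jordan
curve with at least two points of $\csph\setminus R$ on each side.
Then there is an integrable holomorphic quadratic differential on $R$
whose closed horizontal trajectories sweep out a single cylinder $A$
of height~$1$, homotopic to~$\gamma$, such that $R\setminus A$ has
zero area.
\end{thm}

\section{The conformal structure for arbitrary singular sets}
\label{sec:conformal}

The proofs in~\cite{dCH1,dCH2} surround singular points with disjoint
nested annuli, and it is the need for disjointness which brings in the
components of neighborhoods of the singular set. Here the annuli are
replaced with test functions which are allowed to overlap. Overlaps
between different scales are controlled by a weight which is small
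near the scar, in the spirit of Jones and Smirnov~\cite{JS}.

\subsection{Statement of results}

\begin{defns}[Cell, plane model, negligible]
A {\em cell} is a closed topological disk $D\subset S$ with $\partial
D\cap\cV^s=\emptyset$. Write $E=D\cap\cV^s$ and $W=\Int D\setminus E$.
A {\em plane model} of $D$ is a continuous injection $F\colon
D\setminus E\to\C$ which is holomorphic on $W$ and maps $W$ into the
bounded component $D_F$ of $\C\setminus F(\partial D)$. Write $K_F$
for the compact set $D_F\setminus F(W)$.

The singular set is {\em negligible} in an open set $U$ if
$\Area(K_F)=0$ for every plane model $F$ of every cell $D\subset U$.
\end{defns}

\begin{thm}\label{thm:main}
Let $U$ be an open subset of a paper surface $S$, and suppose that
\begin{equation}\label{eq:div}
\int_0\frac{\rmd r}{m(q;r)}=\infty
\end{equation}
for every singular point $q\in U$. Then the singular set is negligible
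in $U$, and the complex structure extends uniquely to $U$. In
particular, if~\eqref{eq:div} holds at every singular point, then $S$
is a closed Riemann surface.
\end{thm}

\begin{rmk}
The theorem of~\cite{dCH2} concerns a clopen subset $\Lambda$ of
$\cV^s$. It assumes that $\int_0\rmd
r/(\mathrm{cm}(q;r)+r\,\mathrm{cn}(q;r))=\infty$ for all
$q\in\Lambda$, where $\mathrm{cm}$ and $\mathrm{cn}$ are the measure
and the number of boundary points of the component of $B_G(\Lambda;r)$
containing~$q$. When $\Lambda$ is a point, this is the theorem
of~\cite{dCH1}. Since $\mathrm{cm}(q;r)\ge m(q;r)$, both follow from
Theorem~\ref{thm:main} with $U=X\cup\Lambda$. Omitting the term
$r\,n(q;r)$ is not in itself a gain: as $m(q;r)=2\int_0^rn(q;s)\rmd
s$, the Cauchy--Schwarz inequality on dyadic intervals shows
that~\eqref{eq:div} is equivalent to the condition of~\cite{dCH1}. The
gain is that the point need not be isolated.
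\end{rmk}

\begin{example}
Let $K\subset[0,1]$ be a Cantor set of length zero containing all of
the points $1/j$. Make a planar tree by attaching to $[0,1]$ an edge
of length $|J|$ at the midpoint of each component $J$ of
$[0,1]\setminus K$. Going once around this tree defines a plain scheme
on a square, which has the tree as its scar and $K$ as its singular
set. If $q\in K$ and the edge attached to $J$ meets $B_G(q;r)$, then
$J\subset(q-2r,q+2r)$. Hence $m(q;r)\le12r$ and Theorem~\ref{thm:main}
applies. On the other hand $\mathrm{cm}(0;r)\ge c\sqrt r$, so the
integral of~\cite{dCH2} converges at~$0$.
\end{example}

\subsection{Plane models}

\begin{lem}\label{lem:models}\mbox{}
\begin{enumerate}[a)]
\item Every cell has a plane model $F$. For any plane model, $F^{-1}$
extends to a continuous map $\Theta\colon D_F\to\Int D$ which has
connected fibers and takes $K_F$ onto $E$.
\item If the singular set is negligible in $U$, then the complex
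structure extends uniquely to $U$. Each plane model $F$ of a cell in
$U$ then extends to a chart, and $K_F$ has absolute area zero.
\end{enumerate}
\end{lem}

\begin{proof}
a) Remove $E$ from an open disk slightly larger than $D$. The result
is a planar Riemann surface, so by Koebe's theorem it embeds
conformally in $\csph$. Sending a point outside $D$ to $\infty$ gives
a plane model.

Since $E$ is compact and totally disconnected, it is covered by the
interiors of finitely many disjoint cells $D_i\subset\Int D$ of
arbitrarily small diameter. A plane model $F$ takes
$D\setminus\bigcup\Int D_i$ onto the closed region between $F(\partial
D)$ and the curves $F(\partial D_i)$, and takes $\Int D_i\setminus E$
into the Jordan domain bounded by $F(\partial D_i)$. These domains
therefore cover $K_F$, and $F^{-1}$ has oscillation at most $\diam
D_i$ on the $i$th of them. A nested sequence of such covers
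defines~$\Theta$. The fiber over a point of $E$ is a decreasing
intersection of closed disks.

b) If $g$ is a conformal embedding of $\csph\setminus K_F$ which fixes
$\infty$, then $g\circ F$ is a plane model and $K_{g\circ F}$ is the
set omitted by $g$. So $K_F$ has absolute area zero, and is totally
disconnected. By~a), $\Theta$ is then a homeomorphism, and its inverse
extends $F$ to a chart. Let $z$ be another such chart, or a chart of
any other extension of the structure. On a small cell in the overlap,
$z\circ F^{-1}$ is a bounded homeomorphism which is holomorphic off a
set of absolute area zero. It is therefore holomorphic by
Theorem~\ref{thm:AD}. This proves both existence and uniqueness.
\end{proof}

Given a plane model, define a finite measure on $E$ by
\[\mu_F(A)=\Area\left(K_F\cap\Theta^{-1}(A)\right).\]
Negligibility says that all of these measures vanish.

\subsection{A Sobolev inequality}

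\begin{lem}\label{lem:flatten}
Let $\phi\colon S\to\R$ be continuous, and locally Lipschitz on
$S\setminus\bV$ with finite Dirichlet integral. Suppose that
$\phi(\bV)$ has measure zero, as is always the case if $\phi$ is
Lipschitz. Then there are Lipschitz functions $\phi_\eps$, locally
constant near $\bV$ and vanishing wherever $\phi$ does, such that
$|\nabla\phi_\eps|\le|\nabla\phi|$, and $\phi_\eps\to\phi$ uniformly
and in $W^{1,2}(\Int P)$ as $\eps\to0$.
\end{lem}

\begin{proof}
If $\phi$ is Lipschitz then $N=\phi(\bV)$ is null by
Theorem~\ref{thm:dCH}a). Put $\phi_\eps=\sigma_\eps\circ\phi$, where
$\sigma_\eps(0)=0$ and $\sigma_\eps'$ is the indicator function of
$\{t:\dist(t,N)>\eps\}$. As $N$ is compact and null, $\sigma_\eps$
converges uniformly to the identity. The gradients converge in $L^2$
because $\nabla\phi=0$ almost everywhere on $\phi^{-1}(N)$.
\end{proof}

\begin{lem}\label{lem:sobolev}
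Let $F$ be a plane model of $D$, and $\phi$ be a Lipschitz function
with support in $\Int D$. Then
\[
\int_E\phi^2\rmd\mu_F\le\frac1{4\pi}
\left(\int_W|\nabla\phi|\,|F'|\right)^2 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flatten} it can be assumed that $\phi$ is locally
constant near $\bV$. Then $\Phi=\phi\circ\Theta$, extended by zero, is
a compactly supported Lipschitz function on $\C$ which is locally
constant near $K_F$. The left hand side is at most $\int_\C\Phi^2$,
and the integral on the right equals $\int_\C|\nabla\Phi|$. So the
statement follows from the isoperimetric inequality in its Sobolev
form, $4\pi\int_\C\Phi^2\le(\int_\C|\nabla\Phi|)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The next lemma is the standard covering which shows that trees have
Nagata dimension one (see~\cite{LS}).

\begin{lem}\label{lem:cover}
Let $q_0\in G$, let $\rho$ be small enough that $\overline
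B_G(q_0;2\rho)$ is a dendrite, and let $0<r<\rho$. Then $B=\overline
B_G(q_0;\rho)$ has a finite Borel partition into sets $T$ of diameter
at most $4r$, such that no point of $G$ lies in more than two of the
neighborhoods $N_T=B_G(T;r/2)$.
\end{lem}

\begin{proof}
Geodesics between points of $B$ stay in the dendrite, and so are its
unique arcs. Let $A_j=\{x\in B: jr\le d_G(q_0,x)<(j+1)r\}$. Leave
$A_0$ and $A_1$ whole. For $j\ge2$, partition $A_j$ according to the
point at which the arc from $q_0$ to $x$ reaches distance $(j-1)r$
from $q_0$. Each piece has diameter at most $4r$. Distinct pieces of
the same $A_j$ are at least $2r$ apart, so there are finitely many of
them. Pieces of $A_j$ and $A_{j'}$ are at least $r$ apart if
$|j-j'|\ge2$. Hence the sets $N_T$ with $j$ of a given parity are
disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a plane model of a cell $D\subset U$, and let $q_0\in E$.
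Choose $\rho<\bar h$ as in Lemma~\ref{lem:cover}, and small enough
that all collar points $(x,h)$ with $d_G(q_0,\pi(x))\le2\rho$ and
$h\le\rho$ project into $\Int D$. By Lemma~\ref{lem:models} and the
compactness of $E$, it is enough to show that $\mu_F(B)=0$. The
constants below depend only on the collar.

Let $0<r<\rho$. For each piece $T$ of the partition, define
\[
\phi_T(x,h)=\left(1-\frac{2\,d_G(\pi(x),T)}{r}\right)^+
\left(1-\frac hr\right)^+
\]
in the collar, and $\phi_T=0$ elsewhere. This is a Lipschitz function
on $S$ which is supported in $\Int D$ and equals $1$ on $T$. Its
gradient is at most $C/r$, and vanishes almost everywhere outside
\[R_T=\{(x,h):\pi(x)\in N_T,\ 0<h<r\}.\]
Since $\int_{R_T}(r/h)^{1/2}\le Cr\,\mG(N_T)$, Lemma~\ref{lem:sobolev}
and the Cauchy--Schwarz inequality give
\[
\mu_F(T)\le\frac C{r^2}\left(\int_{R_T}|F'|\right)^2
\le C\,\frac{\mG(N_T)}{r}\int_{R_T}\Bigl(\frac hr\Bigr)^{1/2}|F'|^2 .
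\]
If $q\in T$ then $N_T\subset B_G(q;5r)$, so that $\mG(N_T)\le
m(q;5r)$. No point lies in more than two of the sets $R_T$, and
summing over $T$ therefore yields
\[
\int_B\frac{r}{m(q;5r)}\rmd\mu_F(q)
\le C\int_{W\cap\{0<h<r\}}\Bigl(\frac hr\Bigr)^{1/2}|F'|^2 .
\]
Now integrate over $0<r<\rho$ with respect to $\rmd r/r$. Because
$\int_h^\infty(h/r)^{1/2}\rmd r/r=2$ for every $h>0$, Tonelli's
theorem gives
\[
\int_B\left(\int_0^\rho\frac{\rmd r}{m(q;5r)}\right)\rmd\mu_F(q)
\le C\int_W|F'|^2\le C\Area(D_F)<\infty .
\]
The inner integral is infinite for every $q\in E$ by~\eqref{eq:div}.
Hence $\mu_F(B)=0$.
\end{proof}

\section{Necessary and sufficient conditions}
\label{sec:capacity}

The criteria in this section transfer to $\partial P$ the classical
descriptions of parabolic ends and of sets of absolute area zero
(see~\cite{AS,He}). Their advantage is that they involve nothing but
the pairings, and so can be checked in examples.

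\subsection{Statement of results}

\begin{defns}[$\cH$, $\cL$, capacity]
Let $\cH$ be the closed subspace of $H^{1/2}(\partial P)$ consisting
of functions which take equal values at almost all pairs of paired
points, and let $\cL$ be the space of Lipschitz functions in $\cH$.
Elements of $\cL$ descend to $G$. The {\em capacity} of $q\in G$ is
\[\Capa(q)=\inf\left\{\|u\|^2: u\in\cL,\ u(q)=1\right\}.\]
\end{defns}

\begin{thm}\label{thm:capacity}\mbox{}
\begin{enumerate}[a)]
\item Let $U\subset S$ be an open set which contains only countably
many singular points. Then the complex structure extends to $U$ if and
only if each of them has capacity zero, and in this case the extension
is unique.
\item For every paper surface $S$, the singular set is negligible in
$S$ if and only if $\cL$ is dense in $\cH$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:capacity}}

Let $\cW$ be the space of functions in $W^{1,2}(\Int P)$ whose traces
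lie in $\cH$. As their traces match across the scar, these functions
are locally in $W^{1,2}$ on $S\setminus\bV$. Let $\cW_0\subset\cW$ be
the closure of the Lipschitz functions on $S$. Every $u\in\cL$ has a
Lipschitz extension to $P$, and by Theorem~\ref{thm:trace} every other
$W^{1,2}$ extension can be approximated by adding elements of
$C_c^\infty(\Int P)$ to this one. Consequently:
\begin{enumerate}[i)]
\item $\Capa(q)=0$ if and only if there are Lipschitz functions on $S$
with value $1$ at $q$ and arbitrarily small $W^{1,2}$ norm;
\item $\cL$ is dense in $\cH$ if and only if $\cW_0=\cW$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
a) Suppose that the structure extends to $U$, and let $z$ be a chart
centered at a singular point $q\in U$. Let $\phi$ equal $1$ for
$|z|\le\eps^2$, vanish outside $\{|z|<\eps\}$, and be affine in
$\log|z|$ in between. Its $W^{1,2}$ norm tends to $0$ with $\eps$, by
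conformal invariance of the Dirichlet integral, and $\phi(\bV)$ is
countable. Hence $\Capa(q)=0$ by Lemma~\ref{lem:flatten} and~i).

Conversely, let $F$ be a plane model of a cell $D\subset U$, and let
$q\in E$ have capacity zero. Multiply the functions in~i) by a fixed
Lipschitz cut-off to obtain functions $\phi$ supported in $\Int D$,
with $\phi(q)=1$ and arbitrarily small Dirichlet integral. By
Lemma~\ref{lem:sobolev},
\[\mu_F(\{q\})\le\frac{\Area(D_F)}{4\pi}\int_W|\nabla\phi|^2,\]
so $\mu_F(\{q\})=0$. Since $E$ is countable it follows that $\mu_F=0$,
and Lemma~\ref{lem:models}b) applies.

\smallskip
b) Suppose that $\cW_0=\cW$, and let $F$ be a plane model. Write
$\xi+i\eta$ for the coordinate on $\C$, and take $\chi\in
C_c^\infty(D_F)$ equal to $1$ near $K_F$. The functions
$v=(\chi\xi)\circ F$ and $w=(\chi\eta)\circ F$, extended by zero, are
smooth on $X$ and belong to $\cW$. If $\phi$ is Lipschitz and locally
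constant near $\bV$, then $d\phi$ is a closed form with compact
support in $X$, so $\int_Xd\phi\wedge dw=0$. Such functions are dense
in $\cW_0$ by Lemma~\ref{lem:flatten}. Therefore
\[
0=\int_Xdv\wedge dw
=\int_{\C\setminus K_F}d(\chi\xi)\wedge d(\chi\eta)=-\Area(K_F),
\]
since the integral of the last form over the whole of $\C$ is zero.

Conversely, suppose that the singular set is negligible, so that $S$
is a closed Riemann surface. Give $\cW$ the Hilbert norm
$(\int|\nabla v|^2+(\int v)^2)^{1/2}$. It is equivalent to the usual
one by Rellich's theorem, since $S$ is connected. Let $v$ be
orthogonal to $\cW_0$. Then $\int v=0$, and $\int\nabla
v\cdot\nabla\phi=0$ for every Lipschitz $\phi$. So $v$ is harmonic on
$S\setminus\bV$, and hence on $X$, as isolated points are removable
for harmonic functions with finite Dirichlet integral.

Let $D$ be a cell. A smooth Jordan curve in $W\setminus\bV$ bounds a
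disk in $D$. Choosing $\phi$ to drop from $1$ to $0$ across a thin
neighborhood of the curve, and to be constant on each side of that
neighborhood, shows that the period of ${*}dv$ along the curve is
zero. Thus on $W$ the function $v$ is the real part of a holomorphic
function with finite Dirichlet integral, which extends across $E$ by
Lemma~\ref{lem:models}b) and Theorem~\ref{thm:AD}. Hence $v$ extends
to a harmonic function on the closed surface $S$, and $v=0$.
\end{proof}

\section{$\infty$-od singularities and the sharpness of the criterion}
\label{sec:star}

\subsection{Statement of results}

The following family of examples is from~\cite{dCH1}. Let $P$ be the
unit square in $\C$, with its vertical sides paired and its top side
folded in half. Fix $a_1\ge a_2\ge\cdots>0$ with $\sum a_n=1/2$. An
{\em arrangement} is a choice of disjoint open intervals of lengths
$2a_n$ in the bottom side $[0,1]$. The $n$th interval is folded in
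half, and is referred to as {\em fold~$n$}.

Each arrangement gives a plain scheme. The complement $Z$ of the folds
in $[0,1]$ projects to a single point $q$, which is the only singular
point. The scar is an {\em $\infty$-od}: a star centered at $q$, with
edges of lengths $a_n$ and one further edge. So, independently of the
arrangement,
\begin{equation}\label{eq:m}
m(q;r)=2r+2\sum_n\min(a_n,r)\qquad(r\le1).
\end{equation}
Three arrangements will be considered.
\begin{description}
\item[Cantor] Define closed intervals $I_n$ by taking $I_1=[0,1]$, and
requiring that $I_n$ consist of $I_{2n}$, fold~$n$, and $I_{2n+1}$, in
that order. (This is the usual Cantor set with prescribed gaps:
see~\cite{BT}.)
\item[Two-sided] The odd folds are placed consecutively starting from
the left end of $[0,1]$, and the even ones consecutively starting from
the right end.
\item[One-sided] All of the folds are placed consecutively starting
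from the right end. This is the arrangement in Figure~1
of~\cite{dCH1}.
\end{description}

\begin{thm}\label{thm:sharp}\mbox{}
\begin{enumerate}[a)]
\item If $\int_0\rmd r/m(q;r)<\infty$, then the complex structure does
not extend across~$q$ in the Cantor arrangement. Hence it extends in
every arrangement if and only if~\eqref{eq:div} holds.
\item For every sequence $(a_n)$, the structure extends in the
two-sided arrangement.
\item If $a_n\asymp n^{-k}$ for some $k>1$, then the structure does
not extend in the one-sided arrangement.
\end{enumerate}
\end{thm}

Part~a) includes the middle thirds example of
\cite[Section~5.2]{dCH1}, and part~c) decides the example with
polynomially decaying folds in the same section. Parts~a) and~b) show
that the answer for those fold lengths depends on the arrangement.

\begin{rmk}
Let $M$ be increasing and concave on $[0,r_0]$, with $M(0)=0$ and
$\int_0\rmd r/M(r)<\infty$. Choose fold lengths with
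$\#\{n:a_n>r\}=\lfloor M'(r)\rfloor$ for almost all $r<r_0$, and scale
the square to fit them. Then $m(q;r)\asymp M(r)$ for small $r$
by~\eqref{eq:m}. So no such bound on $m$ guarantees extension. For
instance, $m(q;r)=O(r\log(1/r))$ at every singular point is
sufficient, while $m(q;r)=O(r\log^{1+\eps}(1/r))$ is not.
\end{rmk}

By Theorem~\ref{thm:capacity}a), the structure extends exactly when
$\Capa(q)=0$. To show that it does not, it is therefore enough to
prove that $|u(q)|\le C\|u\|$ for all $u\in\cL$.

\subsection{The Cantor arrangement}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}a)]
Say that $n$ has {\em level} $j$ if $2^j\le n<2^{j+1}$. An interval
$I_n$ of level $j$ contains $2^{i-j}$ folds of level $i$ for each
$i\ge j$, so
\[
|I_n|\ge\sum_{i\ge j}2^{i-j+1}a_{2^{i+1}}\ge
\ell_j:=2^{-j}\sum_{l\ge2^{j+1}}a_l .
\]
Let $\sigma$ be the probability measure on $Z$ which gives mass
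$2^{-j}$ to each interval of level $j$. Suppose that $\ell_{j+1}\le
r<\ell_j$. An interval of length $2r$ meets at most three intervals of
level $j$, while $m(q;r)\le12\cdot2^jr$ by~\eqref{eq:m}. Hence
$\sigma([x-r,x+r])\le36r/m(q;r)$ for all $x$, and
\[
\iint\log\frac1{|x-y|}\rmd\sigma(y)\rmd\sigma(x)
=\int\!\!\int_0^1\sigma([x-r,x+r])\,\frac{\rmd r}{r}\rmd\sigma(x)
<\infty .
\]
Regard $\partial P$ as a circle. Finiteness of this logarithmic energy
is equivalent to $\sum_l|\hat\sigma(l)|^2/(1+|l|)<\infty$, and
$\|u\|^2\asymp\sum_l(1+|l|)|\hat u(l)|^2$
(see~\cite[Chapter~III]{KS}). Since each $u\in\cL$ takes the constant
value $u(q)$ on $Z$, it follows that
$|u(q)|=|\int u\rmd\sigma|\le C\|u\|$. The second statement follows
from the first and Theorem~\ref{thm:main}.
\end{proof}

\subsection{The two-sided arrangement}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}b)]
By Theorem~\ref{thm:main} it can be assumed that the integral
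in~\eqref{eq:div} converges. It is enough to find a sequence in $\cL$,
with value $1$ at $q$, which is bounded in $\cH$ and tends to $0$ in
$L^2$. For such a sequence tends to $0$ weakly in $\cH$, and by
Mazur's lemma suitable convex combinations of its terms then tend to
$0$ in norm.

\smallskip\noindent\textbf{Choice of weights.}
Let $Z_n$ be the closed interval which remains when the first $2n$
folds have been placed. Write $\alpha_n=a_{2n}$ and
$Y_n=\sum_{i>n}\alpha_i$. If $n<n'$ then
\begin{equation}\label{eq:Z}
|Z_{n'}|\le4Y_n\quad\text{and}\quad
\dist(Z_{n'},\partial Z_n)\ge2(Y_n-Y_{n'}).
\end{equation}
Put
\[b_j=2^j\alpha_{2^{j+1}},\qquad B_j=\sum_{i\ge j}b_i<\infty,\qquad
\lambda_j=b_j/B_j\le1 .\]
Every tail of $\sum\lambda_j$ is at least $1$, so this series
diverges. If $n$ has level $j$, then $Y_{n-1}\le2^j\alpha_n+2B_j$ and
$B_j\le2^j\alpha_n/\lambda_j$, so that
\begin{equation}\label{eq:cn}
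c_n:=2^{-j}\lambda_j\le3\alpha_n/Y_{n-1}.
\end{equation}
By~\eqref{eq:m}, $m(q;r)\le2^{j+4}r$ for $B_j\le r\le1$. The
convergence of the integral therefore gives $\log(1/B_j)\le C2^j$.
Call $j$ {\em good} if $\lambda_j\ge2^{-j}$. The sum of $\lambda_j$
over good $j$ still diverges, and there is a constant $\kappa\ge1$
such that, for good $j$,
\[\alpha_{2^{j+1}}=2^{-j}\lambda_jB_j\ge\delta_j:=\exp(-\kappa2^j).\]

\smallskip\noindent\textbf{One level.}
Let $j$ be good. For $n$ of level $j$, set
\[\chi_n(x)=\min\left(1,\dist(x,\partial P\setminus Z_n)/\delta_j^2
\right).\]
The $L^2$ distance between $\chi_n$ and its translate by $t$ has
square at most $2t\min(1,t/\delta_j^2)$, so $\cE(\chi_n)\le
C\log(1/\delta_j)\le C2^j$. Let $f_j=2^{-j}\sum\chi_n$, the sum being
over level $j$.

Let $\Sigma_j$ be the set of the $2^{j+2}$ endpoints of the intervals
$Z_n$ with $0\le n<2^{j+1}$. These are at least $2\delta_j$ apart. For
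$y\in\Sigma_j$, let $\theta_y$ be the function on $\partial P$ which
is $1$ within distance $\delta_j^2$ of $y$, is $0$ beyond distance
$\delta_j$, and is affine in the logarithm of the distance in between.
Then $\cE(\theta_y)\le C/\log(1/\delta_j)\le C2^{-j}$. Define
\[u_j=\max\Bigl(f_j,\sum_{y\in\Sigma_j}\theta_y\Bigr).\]
This function equals $1$ on $Z_{2^{j+1}-1}$ and on $\Sigma_j$. On each
fold outside that interval, $\sum\theta_y$ is symmetric, and $f_j$ is
constant except where $\sum\theta_y=1$. The values on the two vertical
sides of $P$ also agree. Hence $u_j\in\cL$ and $u_j(q)=1$. Moreover
$0\le u_j\le1$, and the length of the support of $u_j$ tends to $0$ as
$j\to\infty$.

Now $u_j-f_j=\sum_yg_y$, where $g_y=(\theta_y-f_j)^+$. If $y$ is an
endpoint of $Z_n$, then $g_y=(\theta_y-t_y-2^{-j}\chi_n)^+$ for a
constant $t_y\ge0$, the last term being absent if $n<2^j$. So
$\cE(g_y)\le C2^{-j}$. The functions $g_y$ are non-negative and their
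pairwise products vanish, so their cross terms in $\cE$ are
non-positive. Therefore
\begin{equation}\label{eq:uf}
\cE(u_j-f_j)\le\sum_y\cE(g_y)\le C .
\end{equation}

\smallskip\noindent\textbf{Several levels.}
Take a finite set $J$ of good levels, all as large as desired, with
$1\le\sum_J\lambda_j\le2$. Let $f=\sum_J\lambda_jf_j=\sum c_n\chi_n$,
where $n$ now runs over the levels in $J$, so that $\sum c_n\le2$. The
diagonal terms of $\cE(f)$ contribute $\sum c_n^2\cE(\chi_n)\le
C\sum c_n\le C$.

If $n<n'$, the integrand of the cross term $\cE(\chi_n,\chi_{n'})$
vanishes unless one variable lies in $Z_{n'}$ and the other in
$\{\chi_n<1\}$. These sets are at least $Y_n-Y_{n'}$ apart
by~\eqref{eq:Z}, since $\delta_j^2\le\alpha_{n+1}$ when $n$ has level
$j$. Hence
\[
|\cE(\chi_n,\chi_{n'})|
\le8\log\left(1+\frac{|Z_{n'}|}{Y_n-Y_{n'}}\right)
\le8\log\frac5{s_{n'}},
\quad\text{where } s_{n'}=\frac{Y_n-Y_{n'}}{Y_n}.
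\]
Fix $n$. If $s_{n'}<1/2$ then~\eqref{eq:cn} gives
$c_{n'}\le6\alpha_{n'}/Y_n=6(s_{n'}-s_{n'-1})$. Treating separately
the terms with $s_{n'}\ge1/2$,
\[
\sum_{n'>n}c_{n'}\log\frac5{s_{n'}}
\le2\log10+6\int_0^1\log\frac5s\rmd s\le C .
\]
Thus $\cE(f)\le C$. By~\eqref{eq:uf} and the triangle inequality, the
convex combination $u=\sum_J\lambda_ju_j/\sum_J\lambda_j$ satisfies
$\cE(u)\le C$, with $C$ independent of $J$. It has $u(q)=1$, and tends
to $0$ in $L^2$ as $\min J\to\infty$.
\end{proof}

\subsection{The one-sided arrangement}

In this case $Z$ is countable, and the obstruction is of a different
kind. A path which makes one turn about $q$, by following small
semicircles about successive fold endpoints, can return much closer to
$q$ than it started. A similar shearing gives the classical hyperbolic
weldings of a half-strip (see Oikawa~\cite{Oi}).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}c)]
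Fold $n$ is $(x_n,x_{n-1})$, where $x_n=2\sum_{i>n}a_i\asymp n^{1-k}$.
Let $u\in\cL$. If $I,J\subset\partial P$ both have measure at least
$c\diam(I\cup J)$, then the means of $u$ over them satisfy
\begin{equation}\label{eq:means}
|u_I-u_J|^2\le\frac1{c^2}\iint_{I\times J}
\frac{|u(x)-u(y)|^2}{d_{\partial P}(x,y)^2}\rmd x\rmd y .
\end{equation}
Define
\[
g_{-1}(r)=u(r),\qquad g_0(r)=u(ir)=u(1+ir),\qquad
g_n(r)=u(x_n+r)=u(x_{n-1}-r)\quad(n\ge1),
\]
where $r\le a_n$ in the last case. For $n\ge1$ let $s_n$ be the least
integer with $2^{-s_n}\le a_n$, and put $s_{-1}=s_0=s_1$. For integers
$s\ge s_n$, let $b(n,s)$ be the mean of $g_n$ over
$[2^{-s-1},2^{-s}]$. The functions $g_{n-1}$ and $g_n$ describe $u$ on
the two sides of a single point of $\partial P$.
Applying~\eqref{eq:means} to products of intervals, which have bounded
overlap, therefore gives
\begin{equation}\label{eq:grid}
\sum_{n\ge0}\sum_{s\ge s_n}
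\left(|b(n,s)-b(n,s+1)|^2+|b(n,s)-b(n-1,s)|^2\right)\le C\cE(u).
\end{equation}

Write $\beta_t=b(-1,t)$, and note that $\beta_t\to u(q)$ as
$t\to\infty$. For large $n$ one has $s_n\le n$, and the path in the
grid from $(n,s_n)$ to $(n,n)$ and then to $(-1,n)$ has at most $2n+1$
edges. The paths for different $n$ have no edges in common, so
by~\eqref{eq:grid}
\begin{equation}\label{eq:L}
|b(n,s_n)-\beta_n|^2\le n\,e_n,\qquad\text{where }\sum_ne_n\le C\cE(u).
\end{equation}

Let $\Gamma_t$ be the set of $n$ for which fold $n$ is contained in
$[2^{-t-1},2^{-t}]$. For $n\in\Gamma_t$ one has $n\asymp2^{t/(k-1)}$
and $a_n\asymp2^{-t}/n$, and for large $t$ these folds cover at least
half of the interval. Let $J_n=x_n+[2^{-s_n-1},2^{-s_n}]$, so that
$a_n/4<|J_n|\le a_n/2$, and set
\[p_n=|J_n|\Big/\sum_{n'\in\Gamma_t}|J_{n'}|\le C/n
\qquad(n\in\Gamma_t).\]
Then $\sum_{\Gamma_t}p_nb(n,s_n)$ is the mean of $u$ over a subset of
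$[2^{-t-1},2^{-t}]$ of measure at least $c2^{-t}$, and~\eqref{eq:means}
compares it with $\beta_t$. Also $\sum_{\Gamma_t}np_n^2\le C$.
So~\eqref{eq:L} and the Cauchy--Schwarz inequality give
\[
\Bigl|\beta_t-\sum_{n\in\Gamma_t}p_n\beta_n\Bigr|\le\eps_t
\quad(t\ge t_0),\qquad\text{where }\sum_{t\ge t_0}\eps_t^2\le C\cE(u).
\]
Here $t_0$ is independent of $u$, and is chosen large enough that
$n>t$ and $p_n\le1/2$ whenever $t\ge t_0$ and $n\in\Gamma_t$.

Consider the Markov chain $(\tau_j)$ which starts at $\tau_0=t_0$ and
moves from $t$ to $n\in\Gamma_t$ with probability $p_n$. Since the
sets $\Gamma_t$ are disjoint, $\tau_j$ takes no value with probability
greater than $2^{-j}$. Hence
\[
|\mathbb E\,\beta_{\tau_{j+1}}-\mathbb E\,\beta_{\tau_j}|
\le\mathbb E\,\eps_{\tau_j}\le C2^{-j/2}\cE(u)^{1/2}.
\]
As $\tau_j\ge j$, the expectations converge to $u(q)$. Summing over
$j$ gives $|u(q)|\le|\beta_{t_0}|+C\cE(u)^{1/2}\le C\|u\|$.
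\end{proof}

\section{Realizing plane domains}
\label{sec:realize}

\subsection{Statement of results}

The next theorem is related to the flexibility of trees whose two
sides carry equal harmonic measure, which was established by
Bishop~\cite{Bi}. Its proof rests on Theorem~\ref{thm:Strebel}. The
main point is to make the pairings cover almost all of the boundary.

\begin{thm}\label{thm:realize}
For every domain $\Omega\subsetneq\csph$ there is a plain
paper-folding scheme on a rectangle such that $S\setminus\cV^s$ is
conformally equivalent to $\Omega$.
\end{thm}

(The whole sphere is realized by any finite plain scheme.) Recall that
a compact set $K$ is {\em conformally removable} if every
homeomorphism of $\csph$ which is conformal off $K$ is a M\"obius
transformation.

\begin{cor}\label{cor:removable}
For every non-empty compact totally disconnected $K\subset\C$, there
are a plain paper sphere $S$ and a homeomorphism $\csph\to S$ which
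takes $K$ onto $\cV^s$ and is conformal off $K$. The complex structure
extends to $S$, and the extension is unique if and only if $K$ is
conformally removable.
\end{cor}

\begin{proof}
Apply the theorem to $\Omega=\csph\setminus K$. Both $\csph$ and $S$
are the end compactification of $\Omega$, which gives the
homeomorphism. By uniformization, extensions of the structure
correspond to homeomorphisms of $\csph$ which are conformal off $K$,
up to postcomposition with M\"obius transformations.
\end{proof}

\begin{example}
Theorem~\ref{thm:capacity}a) does not give uniqueness without the
countability hypothesis. The set used to show this is of a type which
goes back to Gehring and Martio~\cite{GM}. For $j\ge1$ let
$\eps_j=2^{-j-2}$ and $\delta_j=2^{-4^j}$, and put $K=K_0\times K_0$,
where
\[K_0=\{t\in[0,1]:\dist(t,\delta_j\Z)\ge\eps_j\delta_j
\text{ for all }j\}.\]
Then $K$ is totally disconnected and has area at least $1/4$. Solving
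the Beltrami equation with coefficients $t\mathbf 1_K$, $0\le t<1$,
gives uncountably many extensions of the structure on the paper sphere
of Corollary~\ref{cor:removable}.

Let $h_j(0)=0$, and let $h_j'$ be $1/\eps_j$ within distance
$\eps_j\delta_j/2$ of $\delta_j\Z$ and $0$ elsewhere. The map
$H_j=h_j\times h_j$ is locally constant near $K$. It preserves each
square $Q$ of the grid of mesh $\delta_j$, and $\int_Q|DH_j|^2\le
2\eps_j^{-1}\Area(Q)$. Given $w\in K$, let $g_j$ be the logarithmic
cut-off centered at $w$ between radii $10\delta_j$ and
$\delta_j^{1/2}$, for large $j$. Then $g_j\circ H_j$ equals $1$ near
$w$, and its support shrinks to $w$. Summing over the squares shows
that its Dirichlet integral is at most
$C\eps_j^{-1}/\log(1/\delta_j)\le C2^{-j}$. On $S$ this function takes
only countably many values on $\bV$. By Lemma~\ref{lem:flatten}, every
singular point therefore has capacity zero.
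\end{example}

\subsection{Proof of Theorem~\ref{thm:realize}}

It can be assumed that $\infty\in\Omega$. Write
$\delta(z)=\dist(z,\partial\Omega)$. By taking finite nets in the
compact sets $\{z\in\Omega:2^{-i-1}\le\delta(z)\le2^{-i}\}$, choose a
bounded set $\Xi\subset\Omega$, without accumulation points in
$\Omega$, such that
\begin{equation}\label{eq:net}
\dist(z,\Xi)\le e^{-1/\delta(z)}\qquad
\text{whenever $z\in\Omega$ and }\delta(z)\le1 .
\end{equation}
Let $\gamma$ be a circle enclosing $\Xi$ and $\csph\setminus\Omega$,
and let $z_0\in\C$ lie outside it. Apply Theorem~\ref{thm:Strebel} to
$R=\Omega\setminus(\Xi\cup\{z_0,\infty\})$. The resulting differential
$\varphi$ is integrable, so it is meromorphic on $\Omega$ with at
worst simple poles. Let
\[f\colon\cC=(\R/L\Z)\times(0,1)\to A\]
be a conformal map with $f^*\varphi=dw^2$, where $w=x+iy$. Choose it
so that the lower half of $\cC$ is mapped inside the Jordan curve
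$f(\{y=1/2\})$. The image of the lower half is then bounded, and that
of the upper half is relatively compact in $\Omega$.

\smallskip\noindent\textbf{The pairings.}
In the flat metric of $\varphi$, each $p\in\Omega\setminus A$ has a
neighborhood made of finitely many small rectangles, whose bases are
horizontal, have midpoint $p$, and are glued to one another. The bases
are disjoint from $A$, since a closed trajectory containing part of
one would contain $p$. The interior of each rectangle meets $A$ in a
dense open union of horizontal segments. If some horizontal segment of
the interior missed $A$, then between it and the base there would be a
vertical segment of length less than $1$ crossing the whole of $A$,
which is impossible. So the interior lies in $A$, and $f^{-1}$ carries
it isometrically to a rectangle with base on $\partial\cC$.

Let $O\subset\partial\cC$ be the union of the open bases obtained in
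this way, and let $N=\partial\cC\setminus O$. It follows that
$\Omega\setminus A$ is a locally finite graph of horizontal segments,
and that $f$ extends to a continuous proper surjection $\cC\cup
O\to\Omega$. In particular $N$ is a compact subset of the bottom
circle, and $\delta(f(x+iy))\to0$ as $y\to0$ for each $x\in N$.

Cut $\overline\cC$ along a vertical line to form a rectangle $P$, and
pair its vertical sides. Subdivide the graph $\Omega\setminus A$ into
compact segments whose interiors contain no zero or pole of $\varphi$
and no image of a corner of $P$. Each is the image of two segments of
$\partial P$, and these are paired. The pairings cover all of
$\partial P$ except for $N$.

\smallskip\noindent\textbf{The set $N$ has length zero.}
For small $y$, the map $f$ is univalent on the disk of radius $y$
about $x+iy$. Bieberbach's inequality gives $|f''/f'|\le4/y$ at the
center, and so $|f'(x+iy)|\ge cy^4$ by integration. Since $A$ is
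disjoint from $\Xi$, Koebe's one-quarter theorem gives
$\dist(f(x+iy),\Xi)\ge cy^5$. Together with~\eqref{eq:net}, this shows
that for $x\in N$ and small $y$,
\[\delta(f(x+iy))\ge\frac{c}{\log(1/y)}.\]
Therefore
\begin{equation}\label{eq:holder}
\text{if $x\in N$, then $y\mapsto f(x+iy)$ is not H\"older continuous
at $y=0$.}
\end{equation}
On the other hand, the image of the lower half of $\cC$ has finite
area. So $\int_0^{1/2}|f'(x+iy)|^2\rmd y<\infty$ for almost every $x$,
and for such $x$ the path is H\"older continuous with exponent $1/2$.
Hence $N$ has length zero, and the pairings form a paper-folding
scheme.

Two linked pairs could be perturbed into the interiors of paired
segments. Joining each pair by an arc in $P$ would then produce two
Jordan curves in $\csph$ which cross exactly once. The scheme is
therefore plain, and $S$ is a sphere.

\smallskip\noindent\textbf{The non-singular part.}
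The preimages under $f$ of a point of $\Omega$ are connected by
finitely many pairings, so there is a continuous map
$\iota\colon\Omega\to S$ with $\iota\circ f=\pi$ on $P\setminus N$. If
$g$ is a compactly supported function on $\Omega$ which is Lipschitz
in the flat metric, then $g\circ f$, extended by zero to $N$, is
Lipschitz on $P$ and descends to $S$. These functions separate the
points of $\Omega$ from one another and from $N$. Thus $\iota$ is a
homeomorphism onto $S\setminus\pi(N)$. It preserves the flat
structures, so it is conformal and its image contains no singular
points.

Finally, suppose that $\pi(x)$ were non-singular for some $x\in N$.
The local coordinate at $\pi(x)$ is a power of a flat coordinate, so
$\pi(N)$ has length zero in it. The bounded holomorphic function
$\iota^{-1}$ would then extend across $\pi(N)$ near $\pi(x)$, by
Painlev\'e's theorem. This would make $y\mapsto f(x+iy)$ H\"older
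continuous at $0$, contradicting~\eqref{eq:holder}. Hence
$\iota(\Omega)=S\setminus\cV^s$. \qed

\end{document}
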